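\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Majority Triangles and the Hardness of Voting with Three Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmeier et al.\ showed that Kemeny's rule and Slater's rule are NP-hard to evaluate for every fixed number of at least seven voters. Peters and Madarasi recently lowered this number to three, using gadgets built on tournaments with six vertices. We give a short proof for three voters in which each gadget is a directed triangle. First, we write down a profile of three voters, one line each, and read off its majority tournament. Second, we show that the minimum number of arcs violated by a ranking of this tournament determines the vertex cover number of a given graph. The only result used without proof is the NP-hardness of \textsc{Vertex Cover}.
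\end{abstract}

\section{Introduction}

Kemeny's rule and Slater's rule both look for a ranking that departs as little as possible from the pairwise majorities of an electorate. Both are NP-hard to evaluate. The classical proofs rely on the fact that any asymmetric digraph is the majority relation of some profile \citep{McG53}, and therefore let the electorate grow with the instance \citep[see, e.g.,][]{BTT89}. They say nothing about applications in which a handful of long rankings are to be merged.

\citet{DKNS01} proved that Kemeny's rule is hard for every even number of at least four voters \citep[see][for a correction]{BBD09}. Odd electorates are more difficult to handle because their majority relation is a tournament, so that a reduction has to control an arc between every two alternatives. Even without a bound on the number of voters, hardness for tournaments was only settled by \citet{Alo06}, \citet{Con06}, and \citet{CTY07}. The main theorem of \citet{BBG17} states that computing the Slater set and computing a Kemeny ranking are NP-hard for every fixed number of at least seven voters. Its proof takes the correctness of Conitzer's reduction as given and realizes a variant of that reduction with seven voters.

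The case of three voters was resolved independently by \citet{Pet26} and \citet{Mad26}, who both reduce from \textsc{Max Cut}. Each of them represents a vertex by a tournament on six large blocks of alternatives and shows that this tournament has exactly two optimal orders. Peters adds two alternatives per edge, gives them special arcs at both endpoints and at the midpoint of the edge, and tabulates their best positions. Madarasi adds one alternative per edge and six padding blocks per vertex, and first restricts \textsc{Max Cut} to $4$-regular graphs.

In this paper, we give a simpler proof of the theorem of \citeauthor{BBG17}, and the proof already works for three voters. We reduce from \textsc{Vertex Cover}. A vertex becomes a directed triangle of three blocks, whose relevant orders are just its three rotations, and an edge becomes a single alternative. One of the rotations is slightly more expensive than the other two and stands for membership in the cover. The alternative of an edge has the same arcs to two of the three blocks in every triangle between its endpoints, so one observation about a single triangle determines its best position. After fixing notation (Section~\ref{sec:prelim}), we define the profile (Section~\ref{sec:profile}) and analyze its optimal rankings (Section~\ref{sec:hardness}). Section~\ref{sec:conclusion} compares the reductions.

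Several ingredients come from earlier work. The use of large blocks for gadgets and of single alternatives for constraints is due to \citet{Con06}, as is Lemma~\ref{lem:blocks}; his variable gadget also contains a directed triangle. Numbering the vertices so that each edge has an integral midpoint, and letting the cost of an edge alternative rise up to this midpoint and fall after it, is a device of \citet{Pet26}. Our contribution is the profile in Section~\ref{sec:profile} and the resulting analysis, which show that the bare triangle suffices.

\section{Preliminaries}\label{sec:prelim}

A \emph{profile} of $k$ voters consists of $k$ rankings (linear orders) of a finite set $V$ of alternatives. We write rankings from best to worst. Let $\mathrm w(x,y)$ be the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. The \emph{majority digraph} has an arc $x\to y$ of \emph{weight} $\mathrm w(x,y)$ whenever this number is positive. All majority digraphs below are tournaments. For disjoint sets $X$ and $Y$, we write $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$.

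A ranking $\succ$ \emph{violates} the arc $x\to y$ if $y\succ x$, and its \emph{cost} is the number of arcs it violates. A \emph{Slater ranking} is a ranking of minimum cost, and the \emph{Slater set} consists of the top alternatives of the Slater rankings. A \emph{Kemeny ranking} maximizes $\sum_{x\succ y}\mathrm w(x,y)$. If all arcs of the tournament have the same weight $w$, this sum equals $w\binom{|V|}{2}$ minus $2w$ times the cost, so Kemeny rankings and Slater rankings coincide. As usual for problems whose output is a set or a ranking, NP-hardness refers to polynomial-time Turing reductions.

The following lemma allows us to treat a block of alternatives as a unit. It is due to \citet[Theorem~1]{Con06}. We include the averaging proof, which is also sketched by \citet{Pet26}.

\begin{lemma}\label{lem:blocks}
Let the vertices of a tournament be partitioned into sets that induce transitive subtournaments, such that $X\to Y$ or $Y\to X$ for any two of these sets. Then some Slater ranking lists each set consecutively and in its transitive order.
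\end{lemma}

\begin{proof}
Fix a Slater ranking $\succ$ and draw a representative from each set, uniformly and independently. Form a new ranking by ordering the sets as $\succ$ orders their representatives and listing each set in its transitive order. No arc inside a set is violated. If $X\to Y$, then all $|X||Y|$ arcs from $X$ to $Y$ are violated with probability equal to the fraction of them that $\succ$ violates, and otherwise none is. The expected cost is thus at most the cost of $\succ$, so some outcome is a Slater ranking.
\end{proof}

A \emph{vertex cover} of a simple undirected graph is a set of vertices that meets every edge. Deciding whether a graph has a vertex cover of at most a given size is NP-complete \citep{Kar72}.

\section{A Majority Tournament of Three Voters}\label{sec:profile}

Let $G$ be a simple graph with $m\ge1$ edges, and let $\tau$ be the minimum size of a vertex cover of $G$. By doubling all vertex numbers and adding isolated vertices, we may assume that the vertices are $1,\dots,n$, that $n$ is even, and that \emph{both endpoints of every edge are even}. Whenever we consider an edge $e$, we denote its endpoints by $i<j$ and its midpoint by $t=(i+j)/2$.

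Let $M=6nm^2$. For each vertex $u$, we introduce three \emph{blocks} of alternatives, with
\[
|A_u|=M\qquad\text{and}\qquad |B_u|=|C_u|=M+1,
\]
which together form \emph{gadget $u$}. In addition, each edge $e$ is itself an alternative. The three voters rank the blocks as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Voter 1:} & A_n\,A_{n-1}\cdots A_1 & B_1\,C_1\;\;B_2\,C_2\;\cdots\;B_n\,C_n\\[2pt]
\text{Voter 2:} & B_n\,B_{n-1}\cdots B_1 & C_1\,A_1\;\;C_2\,A_2\;\cdots\;C_n\,A_n\\[2pt]
\text{Voter 3:} & C_n\,C_{n-1}\cdots C_1 & A_1\,B_1\;\;A_2\,B_2\;\cdots\;A_n\,B_n
\end{array}
\]
Within each block, voters 1 and 2 use the same order and voter 3 uses its reverse. Each edge $e$ is placed
\begin{center}
just after $A_t$ by voter 1,\quad just before $A_j$ by voter 2,\quad just before $A_i$ by voter 3.
\end{center}
Edges that share a gap between two blocks are ordered arbitrarily. This profile can be constructed in polynomial time. We denote its majority tournament by $T_G$.

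\begin{lemma}\label{lem:arcs}
In $T_G$, every arc has weight $1$, every block is transitive, and the following hold.
\begin{enumerate}
\item[(a)] $A_u\to B_u\to C_u\to A_u$ for every $u$, and for $u<v$ all arcs between gadgets $u$ and $v$ point to gadget $v$.
\item[(b)] For every edge $e$,
\[
e\to A_u\iff i\le u<t\ \text{ or }\ u\ge j,\qquad
e\to B_u\iff u\ge i,\qquad
e\to C_u\iff u>j,
\]
and every other block $X$ satisfies $X\to e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside a block, voters 1 and 2 outvote voter 3. Two blocks with the same letter are ranked by increasing index by exactly two voters. For two different letters, one voter puts all blocks of the first letter above all blocks of the second, another voter does the opposite, and the remaining voter decides. This is voter 3 for $A$ and $B$, voter 1 for $B$ and $C$, and voter 2 for $C$ and $A$. Reading off their rankings gives (a), with all weights equal to $1$.

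The next table shows when a voter prefers $e$ to a block.
\[
\begin{array}{cccc}
\toprule
 & \text{Voter 1} & \text{Voter 2} & \text{Voter 3}\\
\midrule
A_u & u<t & u\ge j & u\ge i\\
B_u & \text{always} & \text{never} & u\ge i\\
C_u & \text{always} & u>j & \text{never}\\
\bottomrule
\end{array}
\]
Since $i<t<j$, either one or two of the conditions in each row hold, and two hold exactly in the cases listed in (b).

Finally, suppose that all voters prefer an edge $e$ to a different edge $e'$ with endpoints $i'<j'$. Then $i+j\ge i'+j'$ by voter 1, $j\le j'$ by voter 2, and $i\le i'$ by voter 3. This forces $e=e'$, a contradiction. Hence the arcs between edges also have weight $1$.
\end{proof}

\section{Hardness of Voting with Three Voters}\label{sec:hardness}

We first determine the cost of adding one edge to a ranking of the blocks, and then the cost of a Slater ranking. The arcs between two edges are too few to matter.

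\subsection{Inserting an Edge}

Call a ranking of the alternatives in the blocks \emph{standard} if it lists the gadgets in the order $1,\dots,n$, each block consecutively in its transitive order, and each gadget $u$ in one of the orders
\[
A_uB_uC_u,\qquad B_uC_uA_u,\qquad C_uA_uB_u.
\]
We say that $u$ is \emph{selected} if the third order is used. Each of the three orders violates one side of the triangle. This costs $M(M+1)$ for the first two and $(M+1)^2$ for the third. A standard ranking whose set of selected vertices is $S$ therefore has cost
\begin{equation}\label{eq:standard}
nM(M+1)+(M+1)|S|.
\end{equation}

Now insert an edge $e$ between two blocks of a standard ranking, or at its top or bottom. The \emph{cost of $e$} is the number of violated arcs between $e$ and the blocks. If $e$ stands just before gadget $i$, then by Lemma~\ref{lem:arcs}(b) the violated arcs are those from $C_i,\dots,C_j$ and $A_t,\dots,A_{j-1}$. The cost of $e$ in this position is
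\[
c_e=(j-i+1)(M+1)+(j-t)M,
\]
whatever the standard ranking is.

\begin{lemma}\label{lem:edge}
Consider a standard ranking with set $S$ of selected vertices. The minimum cost of $e$ is $c_e-M-1$ if $S$ meets $\{i,j-1,j\}$, and it is at least $c_e-1$ otherwise.
\end{lemma}

\begin{proof}
Move $e$ from the top of the ranking to the bottom (see Figure~\ref{fig:walk}). Passing a block $X$ adds $|X|$ to the cost if $e\to X$ and subtracts $|X|$ if $X\to e$. The cost falls throughout the gadgets $u<i$ and rises throughout the gadgets $u>j$. It thus suffices to consider the positions in the gadgets $i,\dots,j$, where the two positions bordering a gadget count as belonging to it.

In each of these gadgets, $B_u$ adds $M+1$ and $C_u$ subtracts $M+1$. The net change is that of $A_u$, which is $-M$ for $t\le u<j$ and $+M$ otherwise. As $t-i=j-t$, the costs at the successive borders of the gadgets $i,\dots,j$ exceed $c_e$ by
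\[
0,\ M,\ \dots,\ (t-i)M,\ \dots,\ M,\ 0,\ M.
\]
Let $h_u$ be the smaller of the costs at the two borders of gadget $u$. Then $h_u=c_e$ for $u\in\{i,j-1,j\}$, and $h_u\ge c_e+M$ for the other $u$ between $i$ and $j$.

If $u\notin S$, then $e$ passes $B_u$ before $C_u$. The joint contribution of these two blocks is never negative, so the minimum cost in gadget $u$ is $h_u$. If $u\in S$, their joint contribution is $-(M+1)$ both just before and just after $A_u$, so the minimum is $h_u-M-1$. Minimizing over $u$ proves the lemma.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=.65cm,y=.7cm]
\foreach \x in {0,3,6,9,12,15} \draw[gray!50] (\x,-2.6) -- (\x,2.4);
\draw[dashed] (-1,0) node[left] {$c_e$} -- (16,0);
\draw[thick] (-1,1) -- (0,0) -- (2,2) -- (3,1) -- (4,2) -- (5,1) -- (6,2) -- (7,1)
  -- (8,2) -- (10,0) -- (11,1) -- (13,-1) -- (16,2);
\foreach \x/\y in {0/0,3/1,6/2,9/1,12/0,15/1} \fill (\x,\y) circle (2pt);
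\foreach \x/\b in {0.5/A,1.5/B,2.5/C,3.5/B,4.5/C,5.5/A,6.5/A,7.5/B,8.5/C,
  9.5/A,10.5/B,11.5/C,12.5/C,13.5/A,14.5/B} \node at (\x,-1.55) {$\b$};
\foreach \x/\g in {1.5/{i},4.5/{i+1},7.5/{t},10.5/{j-1},13.5/{j}} \node at (\x,-2.3) {$\g$};
\end{tikzpicture}
\caption{The cost of an edge with $j=i+4$ as it moves down a standard ranking, drawn as if all blocks had the same size. Dots mark the borders of gadgets. Only $j$ is selected.}
\label{fig:walk}
\end{figure}

\subsection{Slater's Rule and Kemeny's Rule}

The number
\[
K=nM(M+1)+\sum_e\,(c_e-M-1)
\]
can be computed from $G$ in polynomial time. Up to this offset and a rounding error, the cost of a Slater ranking is $M\tau$.

\begin{lemma}\label{lem:cost}
The cost $\kappa$ of a Slater ranking of $T_G$ satisfies $K+M\tau\le\kappa<K+M(\tau+1)$.
\end{lemma}

\begin{proof}
For the upper bound, take a standard ranking whose selected vertices form a minimum vertex cover. Insert every edge at its cheapest position, ordering edges at the same position arbitrarily. By \eqref{eq:standard} and Lemma~\ref{lem:edge},
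\[
\kappa\le K+(M+1)\tau+\binom m2<K+M(\tau+1),
\]
because $\tau+\binom m2\le m^2<M$. Since $c_e-M-1\le 3nM$ and $\tau\le m$, it also follows that
\begin{equation}\label{eq:crude}
\kappa<nM^2+(n+3nm+m+1)M\le nM^2+6nmM\le(n+1)M^2.
\end{equation}

For the lower bound, apply Lemma~\ref{lem:blocks} to the blocks and to the edges as singletons, and take a Slater ranking as described there. Ranking a pair of blocks against its arcs costs at least $M^2$, so by \eqref{eq:crude} this happens for at most $n$ pairs. Each of the $n$ triangles contains such a pair. Hence each triangle contains exactly one, and there are no others. In other words, the blocks are ranked in a standard way.

Let $S$ be the set of selected vertices, and let $q$ be the number of edges for which $S$ misses $\{i,j-1,j\}$. By \eqref{eq:standard} and Lemma~\ref{lem:edge},
\[
\kappa\ge K+(M+1)|S|+Mq\ge K+M(|S|+q).
\]
Replace every odd $u\in S$ by $u+1$, and add one endpoint of each of the $q$ missed edges. Because all endpoints are even, the result is a vertex cover. Thus $|S|+q\ge\tau$.
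\end{proof}

\begin{theorem}\label{thm:main}
Let $k=3$ or $k\ge5$ be fixed. For profiles of $k$ voters, it is NP-hard to compute a Kemeny ranking, and it is NP-hard to compute the Slater set. In particular, both problems are NP-hard for every $k\ge7$.
\end{theorem}

\begin{proof}
Start with the profile of Section~\ref{sec:profile} if $k$ is odd, and with two copies of it if $k$ is even. Add pairs of voters with opposite rankings until there are $k$ voters. The majority tournament is still $T_G$, and by Lemma~\ref{lem:arcs} all its arcs have the same weight. Every Kemeny ranking is therefore a Slater ranking. By Lemma~\ref{lem:cost}, the cost $\kappa$ of such a ranking yields $\tau=\lfloor(\kappa-K)/M\rfloor$, which proves the first claim.

For the second claim, let $x$ belong to the Slater set. All rankings that start with $x$ violate the same arcs at $x$. Hence $x$, followed by any Slater ranking of the remaining alternatives, is a Slater ranking. Deleting $x$ from every voter's ranking leaves a profile of $k$ voters that induces the remaining subtournament. Computing the Slater set at most once per alternative thus produces a Slater ranking of $T_G$, and with it $\tau$.
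\end{proof}

Lemma~\ref{lem:cost} also gives a many-one reduction to the score versions of both rules: $G$ has a vertex cover of size at most $s$ if and only if some ranking of $T_G$ has cost less than $K+M(s+1)$.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that a row of directed triangles, together with one alternative per edge, makes Kemeny's rule and Slater's rule hard for three voters. Table~\ref{tab:comparison} sets this construction beside the earlier ones. With the triangle, the optimal orders of a gadget need no separate analysis, and the best position of an edge depends only on which of two equally large blocks comes first in each gadget.

\begin{table}[htb]
\centering
\small
\begin{tabular}{lclcc}
\toprule
 & Voters & Reduction from & Blocks per & Alternatives per\\
 & & & gadget & edge or clause\\
\midrule
\citet{BBG17} & 7 & restricted \textsc{Sat} & 6 & 1\\
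\citet{Pet26} & 3 & \textsc{Max Cut} & 6 & 2\\
\citet{Mad26} & 3 & $4$-regular \textsc{Max Cut} & $6+6$ & 1\\
This paper & 3 & \textsc{Vertex Cover} & 3 & 1\\
\bottomrule
\end{tabular}
\caption{Hardness proofs for Kemeny's rule with a constant odd number of voters.}
\label{tab:comparison}
\end{table}

More is known about the associated winner problems than we have proved here. Deciding whether a given alternative is a Slater winner is $\Theta_2^p$-complete for seven voters \citep{Lam22}, and \citet{Mad26} obtains such results for both rules with three voters. It would be interesting to see whether triangles also shorten these proofs. One may also ask whether the profile of Section~\ref{sec:profile} is of use for the other rules studied by \citet{BBG17}, namely the Banks set, the tournament equilibrium set, and ranked pairs.

\end{document}
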